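# A short proof of the (2,3)-generation theorem for the finite 8-dimensional orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof that $\Omega_8^+(q)$ and $P\Omega_8^+(q)$ are $(2,3)$-generated exactly when $q\ge4$, and that $\Omega_8^-(q)$ and $P\Omega_8^-(q)$ are $(2,3)$-generated for all $q$. For $q\ge 4$, one construction covers both types and all characteristics. It produces the Siegel transformations directly, without triality or any classification of subgroups. All calculations are done by hand.

## 1. Introduction

A group is *$(2,3)$-generated* if it is generated by an involution and an element of order 3. Liebeck and Shalev [6] proved that all but finitely many finite simple classical groups, other than $PSp_4(2^f)$ and $PSp_4(3^f)$, have this property. For orthogonal groups in dimension 8 the exact answer is known.

**Theorem.** *The groups $\Omega_8^+(q)$ and $P\Omega_8^+(q)$ are $(2,3)$-generated if and only if $q\ge4$. The groups $\Omega_8^-(q)$ and $P\Omega_8^-(q)$ are $(2,3)$-generated for all $q\ge2$.*

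The two exceptions were found by Vsemirnov [12]. The positive statements are due to Pellegrini and Tamburini Bellani [7], and theirs is the only proof known to me. It uses five constructions of matrix pairs and, in plus type, computes their images under triality. Six lemmas establish absolute irreducibility, using minors of degree up to 15 in a parameter. The maximal subgroups listed in [5, 1] are then excluded class by class.

**What is new** here is the proof.

* For $q\ge4$ (Section 3) we use a single pair $x,y$, for which a power of $xy$ fixes a 6-space pointwise. One commutator then gives a Siegel transformation, and conjugation and multiplication give all the others. No irreducibility test or list of subgroups is needed.
* For $\Omega_8^-(2)$ and $\Omega_8^-(3)$ (Section 4) one integral pair works. These two groups are the only ones whose maximal subgroups we consult.
* The exceptions, which [7] quotes from [12], are reproved in Section 5 by one short argument.

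Some ideas are borrowed. Obtaining root elements as commutators from nearly permutational generators is a familiar method in large rank [10]. A power of $xy$ with fixed space of codimension 2 is used in odd dimension in [8], where it is combined with a classification theorem. The dimension count in Section 5 is a special case of Scott's inequality [9], the usual tool for proving non-generation.

## 2. Preliminaries

Let $F=\mathbb F_q$. Let $V$ be an $F$-space with a nondegenerate quadratic form $Q$, and put $B(u,v)=Q(u+v)-Q(u)-Q(v)$. Maps act on the left.

For a singular vector $e\neq0$ and $w\in e^\perp$, the *Siegel transformation* $T_{e,w}$ is the isometry
$$T_{e,w}(v)=v+B(v,w)e-B(v,e)w-Q(w)B(v,e)e .$$
It depends only on $w$ modulo $\langle e\rangle$. For $\alpha\in F^*$ and $g\in O(V)$ we have
$$T_{e,w}T_{e,w'}=T_{e,w+w'},\qquad T_{\alpha e,w}=T_{e,\alpha w},\qquad gT_{e,w}g^{-1}=T_{ge,gw}.\tag{1}$$
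So $E(e)=\{T_{e,w}:w\in e^\perp\}$ is a group depending only on the point $\langle e\rangle$. We use three classical facts.

**(A)** If $\dim V=8$, the Siegel transformations generate $\Omega(V)$, and $O(V)/\Omega(V)$ is a 2-group [11, Chapter 11].

**(B)** If $\dim V=8$, $g\in O(V)$ and $\det(1+g)$ is a nonzero square, then $g\in\Omega(V)$. For $q$ odd this is because $g$ has determinant 1 and spinor norm $\det\frac{1+g}2$ [13]. For $q$ even it is because $1+g$ has even rank [11, Chapter 11].

**(C)** A space of even dimension with an irreducible isometry has minus type [4].

**Lemma 1.** *If the characteristic polynomial of an isometry of $V$ is a product of $k$ irreducible polynomials of even degree, then $V$ has type $(-1)^k$.*

*Proof.* Use induction on $k$, and take a minimal nonzero invariant subspace $U$. If $U$ is nondegenerate, apply (C) and pass to $U^\perp$. Otherwise $B$ vanishes on $U$. The zeros of $Q$ in $U$ then form an invariant subspace of codimension at most 1, so $U$ is totally singular. Pass to $U^\perp/U$, which has the same type as $V$ and has $k-2$ factors. ∎

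**Lemma 2.** *If $\dim V=8$ and $e,e'$ are singular with $B(e,e')\ne0$, then $\langle E(e),E(e')\rangle=\Omega(V)$.*

*Proof.* If $u,v,v'$ are singular and $B(u,v)=B(u,v')=1$, then $T_{u,v-v'}(v)=v'$. So $E(u)$ is transitive on the singular points not orthogonal to $u$. Hence $G=\langle E(e),E(e')\rangle$ contains $E(u)$ for every singular $u\notin e^\perp$.

Now let $0\ne w\in e^\perp$ be singular. Choose $u_0$ with $B(u_0,e)=1$ and $B(u_0,w)\ne0$. Then $u=u_0-Q(u_0)e$ is singular and orthogonal to neither $e$ nor $w$. So an element of $E(u)\le G$ moves $\langle e\rangle$ to $\langle w\rangle$, and $E(w)\le G$. Apply (A). ∎

## 3. Both types for $q\ge4$

Let $q\geq 4$, fix a generator $\mu$ of $F^*$, and put $\lambda=\mu+\mu^{-1}$. Note that $\Delta=\lambda^2-4\neq0$.

### 3.1 The generators

Let $b,c,d\in F$. Give $V$ a basis $e_1,\dots,e_4,f_1,\dots,f_4$ of singular vectors, with
$$B(e_i,f_i)=1,\quad B(f_1,f_2)=c,\quad B(e_3,e_4)=1,\quad B(f_3,f_4)=b,\quad B(e_3,f_4)=B(e_4,f_3)=d,$$
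and all other pairs of basis vectors orthogonal. Write $P_i=\langle e_i,f_i\rangle$. The linear map
$$x:\qquad e_2\leftrightarrow\mu e_1,\qquad f_2\leftrightarrow\mu^{-1}f_1,\qquad e_3\leftrightarrow e_4,\qquad f_3\leftrightarrow f_4$$
is an isometry of order 2. Put
$$f_3'=f_3+c(e_1+e_2),\qquad u_1=e_4-de_3-f_3,\qquad u_2=f_4-be_3-df_3 .$$
The triples of singular vectors $(e_1,e_2,e_3)$ and $(f_1,f_2,f_3')$ are dual under $B$. Distinct members of the first have product $0$, and distinct members of the second have product $c$. The vectors $u_1,u_2$ are orthogonal to all six and complete them to a basis. So the permutation
$$y=(e_1\,e_2\,e_3)(f_1\,f_2\,f_3')(u_1)(u_2)$$
defines an isometry of order 3.

Put $H=\langle x,y\rangle$ and $g=xy$. Then $ge_1=\mu e_1$ and $gf_1=\mu^{-1}f_1$, so $g$ preserves the 6-space $W=P_1^\perp$.

### 3.2 The action of $g$ on $W$

For a polynomial $S(z)$ write $S^*(t)=t^{\deg S}S(t+t^{-1})$. Define
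$$R(z)=(z^2-4)(z+c+d)+(z-\lambda)(dz+1+d^2-b).\tag{2}$$

**Lemma 3.** *Suppose $R^*$ has no root in $F$. Then $Q$ is nondegenerate, $W=F[g]e_2$, and $R^*$ is the characteristic polynomial of $g$ on $W$.*

*Proof.* The Gram determinant is $((1+d)^2-b)((1-d)^2-b)$. It is nonzero because $0\neq R(\pm2)=(\pm2-\lambda)((1\pm d)^2-b)$.

Put $e=e_2$ and $f=f_2-ce_1$, so that $e,f,e_3,f_3,e_4,f_4$ is a basis of $W$. Regard $W$ as an $F[t,t^{-1}]$-module with $t$ acting as $g$. The definitions of $x$ and $y$ give
$$te=e_4,\qquad tf=f_4+c\mu^{-1}e,\qquad te_3=\mu^{-1}e,\qquad tf_3=\mu f-ce_4.\tag{3}$$
Thus $e$ and $f$ generate the module. The equations $tu_i=xu_i$ read
$$(t+d)e_4-(1+dt)e_3+f_4-tf_3=0,\qquad (t+d)f_4-(1+dt)f_3+b(e_4-te_3)=0.$$
Eliminate $e_3,f_3,e_4,f_4$ using (3), and abbreviate
$$A=t-\mu,\qquad \bar A=t-\mu^{-1},\qquad C=t^2-\mu t^{-1},\qquad \bar C=t^2-\mu^{-1}t^{-1}.$$
The two equations become
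$$\begin{aligned}
\big(\bar C+(c+d)\bar A\big)\,e+A\,f&=0,\\
\big((b+cd)\bar A-c\mu^{-1}A\big)\,e+(C+dA)\,f&=0 .
\end{aligned}\tag{4}$$
With $z=t+t^{-1}$, the determinant of this system is, term by term,
$$\begin{aligned}
&C\bar C+d(A\bar C+\bar AC)+(d^2-b)A\bar A+c(\bar AC+\mu^{-1}A^2)\\
&\quad=t\big[(z^3-3z-\lambda)+d(2z^2-\lambda z-4)+(d^2-b)(z-\lambda)+c(z^2-4)\big]=tR(z).
\end{aligned}$$
So $R^*(g)$ annihilates $W$. Since $R^*(\mu)\neq0$, the element $A$ acts invertibly on $W$, and the first line of (4) gives $f\in F[g]e$. Hence $W=F[g]e$. The minimal polynomial of $g$ on $W$ therefore has degree 6 and equals $R^*$. ∎

### 3.3 Generation

**Proposition 4.** *Suppose $c\ne0$. Suppose also that each root $\xi$ of $R^*$ is different from $\pm1$ and satisfies $\xi^{q+1}=1$ or $\xi^{q^2+1}=1$. Then $H\ge\Omega(V)$.*

*Proof.* No such $\xi$ lies in $F$, so Lemma 3 applies. Put $n=\operatorname{lcm}(q+1,q^2+1)$. Then $g^n$ is unipotent on $W$, so $h=g^{nq^2}$ is trivial on $W$. Also $he_1=\kappa e_1$ and $hf_1=\kappa^{-1}f_1$, where $\kappa=\mu^n$. Modulo $q-1$ we have $n\equiv2$ for $q$ odd and $n\equiv4$ for $q$ even. So $\kappa$ generates the group of nonzero squares, and $\kappa\ne1$ because $q\ge4$.

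*One Siegel transformation.* The element $h'=xhx$ multiplies $e_2$ by $\kappa$ and is trivial on $P_2^\perp$, which contains $e_1$ and $f_1-ce_2$. Therefore
$$hh'f_1=\kappa^{-1}f_1+c(\kappa-1)e_2,\qquad h'hf_1=\kappa^{-1}f_1+\kappa^{-1}c(\kappa-1)e_2 ,$$
and $[h,h']\neq1$.

Both $h$ and $h'$ are diagonal on $e_1,e_2$ and trivial on $P_3+P_4$. So $[h,h']$ is trivial on $\langle e_1,e_2\rangle^\perp$, and hence moves each vector by an element of $\langle e_1,e_2\rangle$. As it preserves $Q(f_1)$, $Q(f_2)$ and $B(f_1,f_2)$, it acts by $f_1\mapsto f_1-\alpha e_2$ and $f_2\mapsto f_2+\alpha e_1$ for some $\alpha$. That is,
$$[h,h']=T_{e_1,\alpha e_2},\qquad\alpha\ne0 .$$

*All Siegel transformations.* By (1), $L=\{w\in W:T_{e_1,w}\in H\}$ is an additive group. Conjugation by $h$ shows that $\kappa L=L$. Every element of $F$ is a sum of two squares, so $L$ is an $F$-subspace. Conjugation by $g$ now shows that $gL=L$. Since $e_2\in L$, Lemma 3 gives $L=W$, that is, $E(e_1)\le H$.

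As $e_3=y^2e_1$ and $e_4=xe_3$, the group $H$ also contains $E(e_3)$ and $E(e_4)$. Since $B(e_3,e_4)=1$, Lemma 2 finishes the proof. ∎

### 3.4 Choice of parameters

Every monic cubic $R=z^3+rz^2+\cdots$ over $F$ has the form (2). Indeed, define $c+d$ by $R(\lambda)=\Delta(\lambda+c+d)$. Then $R-(z^2-4)(z+c+d)$ has degree at most 2 and is divisible by $z-\lambda$, and the quotient determines $d$ and $b$. Since $r=c+2d$, we get
$$\Delta c=2R(\lambda)-\Delta(2\lambda+r).\tag{5}$$

Fix a sign $\varepsilon$. We take $R=(z-s)S(z)$, with factors chosen as follows.

**The linear factor.** Let $s=\nu+\nu^{-1}$, where $\nu\in\mathbb F_{q^2}$ has order $q+1$. There are $\varphi(q+1)/2$ such values, hence at least two unless $q=5$.

The product $(2+\lambda)(2+s)$ is a nonzero square. This is clear for $q$ even. For $q$ odd, $2+\lambda=(1+\mu)^2/\mu$ is a nonsquare. So is $2+s=(1+\nu)^2/\nu$, because $(1+\nu)^{q-1}=\nu^{-1}$ gives $(2+s)^{(q-1)/2}=\nu^{-(q+1)/2}=-1$.

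**The quadratic factor.**

* If $\varepsilon=-$, let $S=(z-s')^2$, where $s'$ is any of the values allowed for $s$.
* If $\varepsilon=+$, let $m=(q^2+1)/\gcd(2,q-1)$, an odd number which is at least 13. Take an $m$-th root of unity $\xi\ne1$. It has degree 4 over $F$, and $\xi^{q^2}=\xi^{-1}$. Let $S$ be the minimal polynomial of $\xi+\xi^{-1}$, so that $S^*$ is that of $\xi$. There are $(m-1)/4\geq 3$ such polynomials.

In both cases $S(-2)$ is a nonzero square. For $\varepsilon=+$, write $\xi=\eta^2$ with $\eta^m=1$. Then $S(-2)$ is the norm of $2+\xi+\xi^{-1}=(\eta+\eta^{-1})^2$, a square in $\mathbb F_{q^2}$.

**Some choice gives $c\neq0$.** Write $S=z^2+a_1z+a_0$. Then (5) becomes
$$\Delta c=(\lambda-s)\big(2S(\lambda)-\Delta\big)-\Delta(\lambda+a_1).$$
If this vanishes for two values of $s$, then $2S(\lambda)=\Delta$ and $a_1=-\lambda$. At most one $S$ satisfies these conditions (none if $q$ is even). For $q\ne5$ we have at least two choices each of $s$ and $S$, so some choice gives $c\ne0$.

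For $q=5$ we have $\lambda=0$ and $s=1$, and the formula reads $c=4-2S(-2)$. This is nonzero because 2 is not a square modulo 5.

**Conclusion.** With this choice, Proposition 4 gives $H\ge\Omega(V)$. Moreover
$$\det(1+g)=(2+\lambda)(2+s)S(-2)$$
is a nonzero square. So $g\in\Omega(V)$ by (B), and $y\in\Omega(V)$ by (A). Hence $H=\Omega(V)$.

Finally, $R^*$ has two irreducible factors if $\varepsilon=+$ and three if $\varepsilon=-$, counted with multiplicity and all of even degree. By Lemma 1, $W$ has type $\varepsilon$, and so does $V=P_1\perp W$. Thus $\Omega_8^\varepsilon(q)$ is $(2,3)$-generated for both signs and all $q\ge4$. ∎

## 4. Minus type for $q=2,3$

We use the following fact from [2], or from [1, Tables 8.52 and 8.53].

**(D)** A maximal subgroup of $\Omega_8^-(2)$ of order divisible by 17, or of $\Omega_8^-(3)$ of order divisible by 41, is a field extension subgroup $\Omega_4^-(q^2).2$. In particular, its elements of odd order are linear for a common $\mathbb F_{q^2}$-structure on the natural module.

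Let $q\in\{2,3\}$ and
$$K=\begin{pmatrix}1&1&0&0\\0&1&0&0\\0&0&1&1\\0&0&0&1\end{pmatrix},\qquad 
M=\begin{pmatrix}0&0&0&0\\0&1&1&0\\0&1&0&0\\0&0&0&1\end{pmatrix},\qquad Y=-K^{-1}K^T .$$
On $V=F^4\oplus F^4$ define
$$Q(u,v)=u^TKu+v^TKv-u^TMv,\qquad x=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad y=\begin{pmatrix}Y&K^{-1}M\\0&I\end{pmatrix}.$$
Clearly $x$ is an isometry of order 2. Since $Y^2+Y+I=0$, the element $y$ has order 3. It is also an isometry: if $y(u,v)=(u',v)$, then $Mv=Ku'+K^Tu$, so both $Q(u,v)$ and $Q(u',v)$ equal $v^TKv-u^TKu'$.

The product $g=xy$ is a block companion matrix, with characteristic polynomial $\chi(t)=\det(t^2K-tM+K^T)$. Put $z=t+t^{-1}$ and $w=z^2-z$. Then
$$t^{-4}\chi(t)=\det\begin{pmatrix}z&t&0&0\\t^{-1}&z-1&-1&0\\0&-1&z&t\\0&0&t^{-1}&z-1\end{pmatrix}=(w-1)^2-w .$$
Thus $\chi(1)=-1$, and $\chi(-1)=19=1$ in $F$. The Gram determinant is
$$\det(K+K^T-M)\det(K+K^T+M)=\chi(1)\chi(-1)\neq0.$$
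By (A) and (B), $H=\langle x,y\rangle\le\Omega(V)$.

The polynomial $\chi$ is irreducible.

* For $q=2$, $\chi=t^8+t^5+t^4+t^3+1$ divides $t^{17}-1$, and 2 has order 8 modulo 17.
* For $q=3$, a root $t$ is obtained by solving $w^2+1=0$, $z^2-z-w=0$ and $t^2-zt+1=0$ in turn. The discriminants are $-1$, $1+w$ and $z^2-4$. Each has norm $-1$ down to $\mathbb F_3$, the last norm being $\chi(1)\chi(-1)$. So each step has degree 2. Also $t^{81}=t^{-1}$, so $t$ has order 41 or 82.

Hence $V$ has minus type by (C), and $|H|$ is divisible by 17 or 41 respectively.

Suppose $H\ne\Omega(V)$. By (D), $y$ and $xyx$ are $\mathbb F_{q^2}$-linear, so $(xyx-1)(y-1)$ has even rank over $F$. The top four rows of $y-1$ are $-K^{-1}$ times those of the Gram matrix, so $y-1$ has image $F^4\oplus0$. Also $(xyx-1)(u,0)=(0,K^{-1}Mu)$. The rank in question is therefore $\operatorname{rank}M=3$, a contradiction. So $H=\Omega_8^-(q)$. ∎

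## 5. The two exceptions

The group $\Omega_8^+(2)=P\Omega_8^+(2)$ has order $2^{12}\cdot3^5\cdot5^2\cdot7$. It embeds in $P\Omega_8^+(3)$, by reduction of the $E_8$ lattice modulo 3 [2]. So the following statement covers both exceptions.

**Proposition 5.** *No $(2,3)$-generated subgroup of $P\Omega_8^+(3)$ has order divisible by 25.*

We use the standard description of $G=\mathrm{Spin}_8^+(3)$; see [3]. Its centre $Z$ is a four-group, and $G/Z=P\Omega_8^+(3)$. The natural module and the two half-spin modules are 8-dimensional orthogonal $\mathbb F_3G$-modules, permuted by triality. Each involution of $Z$ acts as $1$ on one of them and as $-1$ on the other two.

Number these modules $V_1,V_2,V_3$ in any order. For $g\in G$ there are $\theta_1,\dots,\theta_4\in\overline{\mathbb F}_3^{\,*}$ such that the eigenvalues of $g$ are

* the $\theta_i^{\pm2}$ on $V_1$;
* the products $\theta_1^{\pm1}\cdots\theta_4^{\pm1}$, with an even number of minus signs on $V_2$ and an odd number on $V_3$.

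*Proof.* First, every $g\in G$ has an eigenvalue $\pm1$ on one of the three modules. Indeed, $\mathbb F_3$ has only two squares, so we can number the modules so that the traces of $g$ satisfy $\tau_2^2=\tau_3^2$. Then
$$0=(\tau_2+\tau_3)(\tau_2-\tau_3)=\prod_i(\theta_i+\theta_i^{-1})\prod_i(\theta_i-\theta_i^{-1}),$$
so $\theta_i^2=\pm1$ for some $i$.

Lift the given generators to $x,y\in G$ with $x^2\in Z$ and $y^3=1$. On each module, the fixed space $C(y)$ has dimension at least 4. Otherwise the Jordan blocks of $y$ would have sizes $3,3,2$, whereas in an orthogonal group of odd characteristic the unipotent blocks of even size occur in pairs.

We claim that $x$ and $y$ have a common eigenvector in some $V_i$. Suppose not. Then every eigenspace of $x$ in each $V_i$ meets $C(y)$ trivially, and so has dimension at most 4.

If $x^2\ne1$, number the modules so that $x^2$ acts as $1$ on $V_1$ and as $-1$ on $V_2$. The parameters of $x$ then satisfy $\theta_i^2=\pm1$ and $\prod\theta_i^2=-1$. So $x$ has a 6-dimensional eigenspace on $V_1$, a contradiction.

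If $x^2=1$, take $0\ne v\in V_i$ with $xyv=\pm v$. Then $yv=x'v$, where $x'=\pm x$ on $V_i$. Both eigenspaces of $x'$ have dimension 4, so $V_i=C(x')\oplus C(y)$. The vector $yv-v=x'v-v$ is orthogonal to both summands, so it is zero. Thus $v$ is a common eigenvector, again a contradiction.

This proves the claim. Modulo a subgroup of order at most 2, the group $\langle x,y\rangle$ therefore embeds in the stabilizer of a 1-space in $GL_8(3)$. That stabilizer has order $2\cdot3^7\,|GL_7(3)|$, which is not divisible by 25. ∎

**Proof of the Theorem.** Sections 3 and 4 give the positive statements for $\Omega_8^\pm(q)$. A $(2,3)$-generating pair maps to one in the noncyclic quotient $P\Omega_8^\pm(q)$. By Proposition 5, $P\Omega_8^+(2)$ and $P\Omega_8^+(3)$ are not $(2,3)$-generated, and hence neither are $\Omega_8^+(2)$ and $\Omega_8^+(3)$. ∎

## References

1. J. N. Bray, D. F. Holt and C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge University Press, 2013.
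2. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
3. C. Chevalley, *The Algebraic Theory of Spinors*, Columbia University Press, 1954.
4. B. Huppert, Singer-Zyklen in klassischen Gruppen, *Math. Z.* 117 (1970), 141–150.
5. P. B. Kleidman, The maximal subgroups of the finite 8-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups, *J. Algebra* 110 (1987), 173–242.
6. M. W. Liebeck and A. Shalev, Classical groups, probabilistic methods, and the (2,3)-generation problem, *Ann. of Math.* 144 (1996), 77–125.
7. M. A. Pellegrini and M. C. Tamburini Bellani, The (2,3)-generation of the finite 8-dimensional orthogonal groups, *J. Group Theory*, doi:10.1515/jgth-2022-0001; arXiv:2201.00367.
8. M. A. Pellegrini and M. C. Tamburini Bellani, The (2,3)-generation of the finite simple odd-dimensional orthogonal groups, *J. Aust. Math. Soc.* (2024); arXiv:2306.02390.
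9. L. L. Scott, Matrices and cohomology, *Ann. of Math.* 105 (1977), 473–492.
10. M. C. Tamburini, J. S. Wilson and N. Gavioli, On the (2,3)-generation of some classical groups I, *J. Algebra* 168 (1994), 353–370.
11. D. E. Taylor, *The Geometry of the Classical Groups*, Heldermann, 1992.
12. M. Vsemirnov, More classical groups which are not (2,3)-generated, *Arch. Math.* 96 (2011), 123–129.
13. H. Zassenhaus, On the spinor norm, *Arch. Math.* 13 (1962), 434–451.
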